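\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim.}}%
{\hfill$\triangle$\medskip}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus

\begin{document}

\title{On-line coloring between two lines with fewer colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider on-line colorings of convex sets that lie in the strip between
two horizontal lines and meet both lines. Felsner, Micek and Ueckerdt showed
that $O(\omega^3)$ colors suffice, where $\omega$ is the clique number of the
intersection graph. They asked whether the exponent can be lowered, at least
for trapezoid graphs, bounded tolerance graphs or triangle graphs. We give an
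algorithm that uses $O(\omega^{5/2}\log^4\omega)$ colors on all convex sets,
and more generally on connected sets containing a segment that joins the lines.

For trapezoids we give an algorithm that uses $O(\omega^2\log\omega)$ colors.
This is optimal up to the logarithmic factor. Whether $O(\omega^2)$ colors
suffice remains open in both cases.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{on-line coloring algorithm} receives the vertices of a graph one at a
time. It must give each vertex a final color, different from the colors of its
earlier neighbors, before it sees the next one. We measure such an algorithm
by the number of colors it uses as a function of the clique number $\omega$.

In this paper the vertices are geometric objects, the algorithm is shown the
objects themselves, and two objects are adjacent if they intersect. An object
is \emph{spanned between} two horizontal lines if it is an arc-connected subset
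of the closed strip between them and meets both lines. Disjoint objects of this
kind are ordered from left to right. Their intersection graph is therefore a
cocomparability graph, and $\omega$ colors suffice off-line. The on-line cost
depends on the shape of the objects.

\begin{itemize}
\item \emph{Axis-aligned rectangles} give interval graphs. Kierstead and
Trotter~\cite{KT81} color them with $3\omega-2$ colors.
\item \emph{Segments} give permutation graphs. An algorithm of Schmerl uses
$\binom{\omega+1}{2}$ colors, and a strategy of Szemer\'edi forces that many;
see the survey~\cite{survey}.
\item \emph{Trapezoids} with one side on each line give trapezoid graphs. We
allow these sides to degenerate to points. This class contains the previous
two, as well as bounded tolerance graphs (parallelograms) and triangle graphs.
\item \emph{Curves} give all cocomparability graphs. The best upper bound is
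$\omega^{O(\log\log\omega)}$, due to Bosek and Krawczyk~\cite{BK21}. The known
lower bounds are quadratic~\cite{BC21,survey}.
\end{itemize}

Felsner, Micek and Ueckerdt~\cite{FMU15} proved that convex sets spanned
between two lines can be colored on-line with $O(\omega^3)$ colors. Their proof
applies to all \emph{quasi-convex} sets, that is, to spanned sets that contain
a segment joining the two lines. As far as we know, this has remained the best
bound even for trapezoids. The first open problem in~\cite{FMU15} asks for an
exponent smaller than $3$ for some class between permutation graphs and the
graphs of convex sets. We obtain such an exponent for the whole class of
quasi-convex sets. Throughout, we assume $\omega\geq2$.

\begin{theorem}\label{thm:convex}
Quasi-convex sets spanned between two lines, and in particular convex ones,
can be colored on-line with $O(\omega^{5/2}\log^4\omega)$ colors, where
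$\omega$ is the clique number of their intersection graph.
\end{theorem}

For trapezoids we determine the exponent.

\begin{theorem}\label{thm:trapezoid}
Trapezoids spanned between two lines can be colored on-line with
$O(\omega^2\log\omega)$ colors.
\end{theorem}

Segments already force $\binom{\omega+1}{2}$ colors. Hence the optimal number
of colors is $\omega^{2+o(1)}$ for trapezoid graphs, bounded tolerance graphs
and triangle graphs given with a representation. For convex sets we do not
reach the quadratic lower bound.

The algorithm of~\cite{FMU15} uses Schmerl's idea to form $O(\omega^2)$
classes, and runs First-Fit with $O(\omega)$ colors in each class. We keep both
ingredients, but let classes share colors. We first split the input into
families that need only $m^2$ classes each. Of the $O(m^2\omega)$ colors that
First-Fit could spend on such a family, only $O(m^3+m\omega)$ matter at any one
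place in the strip, and we exploit this to reuse colors. Finally we take $m$
close to $\sqrt\omega$.

In Section~\ref{sec:quasi} we reduce Theorem~\ref{thm:convex} to two
propositions, which are proved in Sections~\ref{sec:partition}
and~\ref{sec:flat}. Section~\ref{sec:trapezoid} contains the proof of
Theorem~\ref{thm:trapezoid}. We close with some open problems.

\section{Quasi-Convex Sets Between Two Lines}\label{sec:quasi}

For each quasi-convex set $v$ we fix a segment $s_v\subseteq v$ joining the two
lines, the \emph{base} of $v$. Let $x_v$ and $y_v$ be the positions of its
endpoints on the upper and the lower line. Only the order of these numbers
matters. We break ties arbitrarily and assume that the $x_v$ are distinct and
that the $y_v$ are distinct.

Think of $(x_v,y_v)$ as a point in the plane. We write $u\prec v$ if $x_u<x_v$
and $y_u<y_v$. If $x_u<x_v$ and $y_u>y_v$, then $u$ is \emph{northwest} (NW) of
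$v$, $v$ is \emph{southeast} (SE) of $u$, and the two sets \emph{cross}.
Crossing sets intersect. We write $u<v$ if $u$ and $v$ are disjoint and
$u\prec v$. In this case $u$ lies left of $s_v$ and $v$ lies right of $s_u$.

A set that misses a base lies entirely on one side of it. If $u$ lies left of
$s_b$, then $u\prec b$, and $u$ lies left of $s_c$ for every $c\succeq b$. The
same holds with the sides reversed. In particular,
\begin{equation}\label{eq:axiom}
a<b\preceq c<d \quad\text{implies}\quad a<d.
\end{equation}
The relation $<$ is a partial order whose antichains are the cliques of the
intersection graph. The words \emph{chain}, \emph{minimal} and \emph{maximal}
refer to this order. The words \emph{earlier} and \emph{later} refer to the
order of presentation.

We use two symmetries. The \emph{flip} $(x,y)\mapsto(y,x)$ exchanges NW and SE
and preserves $\prec$ and $<$. The \emph{half-turn} $(x,y)\mapsto(-y,-x)$
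preserves NW and SE and reverses $\prec$ and $<$.

A family presented on-line is \emph{$m$-flat} if no member $v$ has a clique of
$m$ earlier members that are all NW of $v$ or all SE of $v$. In the next two
propositions the input is a family of quasi-convex sets with clique number at
most $\omega$, and $1\leq m\leq\omega$.

\begin{proposition}\label{prop:partition}
The input can be partitioned on-line into $O\bigl((\omega/m)^2\log^4\omega\bigr)$
families that are $m$-flat.
\end{proposition}

\begin{proposition}\label{prop:flat}
An $m$-flat input can be colored on-line with $O(m^3+m\omega)$ colors.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Suppose first that $\omega$ is known, and let $m=\lceil\sqrt\omega\rceil$.
Proposition~\ref{prop:partition} yields $O(\omega\log^4\omega)$ families. By
Proposition~\ref{prop:flat} each of them can be colored with its own palette of
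$O(\omega^{3/2})$ colors. If $\omega$ is unknown, we guess powers of two and
restart with new colors whenever the clique number exceeds the guess. This
costs a constant factor.
\end{proof}

A \emph{First-Fit coloring} is a proper coloring by positive integers in which
every vertex has a neighbor of each smaller color. The First-Fit algorithm,
which always takes the least admissible color, produces such a coloring. We
need two bounds from~\cite{DJW12}.

\begin{theorem}[Dujmovi\'c, Joret and Wood]\label{thm:FF}
A First-Fit coloring of a graph of pathwidth $p$ has at most $8(p+1)$ colors.
For $t\geq2$, a First-Fit coloring of a cocomparability graph with clique
number $w$ and no induced $K_{t,t}$ has at most $8(2t-3)w$ colors.
\end{theorem}

\begin{proposition}\label{prop:fewcross}
Consider a family of quasi-convex sets with clique number at most $w$ in which
every set crosses fewer than $d$ earlier sets. Every First-Fit coloring of this
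family has at most $16(w+d)$ colors.
\end{proposition}

\begin{proof}
Let $n$ be the number of sets. For $0\leq k\leq 2n$, let $P_k$ consist of the
$\lceil k/2\rceil$ sets with smallest $x$, and let $Q_k$ consist of the
$\lfloor k/2\rfloor$ sets with smallest $y$. Let $D_k=P_k\cap Q_k$, let $C_k$
be the symmetric difference of $P_k$ and $Q_k$, and let $U_k$ contain the
remaining sets. The $k$-th \emph{bag} consists of $C_k$, the maximal members of
$D_k$ and the minimal members of $U_k$.

Every member of $P_k\setminus Q_k$ crosses every member of $Q_k\setminus P_k$,
and the sizes of these two parts differ by at most one. Considering the latest
member of $C_k$, we see that one part has fewer than $d$ members. So each bag
has at most $2w+2d$ members.

When $k$ increases by one, a single set moves, either from $U$ to $C$ or from
$C$ to $D$. Thus the bags containing a given set form a nonempty interval. Sets
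enter the bag only in steps of the first kind and leave it only in steps of the
second kind. Hence, if all bags containing $u$ precede all bags containing $v$,
there is a $k$ such that $u$ is non-maximal in $D_k$ and $v$ is non-minimal in
$U_k$. Every member of $D_k$ precedes every member of $U_k$ in $\prec$, so
\eqref{eq:axiom} gives $u<v$. The bags therefore form a path decomposition, and
Theorem~\ref{thm:FF} applies.
\end{proof}

\section{Partitions into Flat Families}\label{sec:partition}

The partition is defined like Schmerl's, with cliques of size $m$ in place of
single segments. The difficulty is to bound the number of parts, because the
cliques that certify successive values need not combine into one large clique.
The analysis uses two standard devices, region growing~\cite{LR99} and heavy
paths~\cite{ST83}.

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
For a new set $v$, let $A(v)$ be the maximum of $1+\min_{u\in K}A(u)$ over all
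cliques $K$ of $m$ earlier sets NW of $v$. Put $A(v)=0$ if there is no such
clique. Define $B(v)$ in the same way with SE in place of NW. The sets with a
given pair of values $(A,B)$ form an $m$-flat family. Let
$\lambda=\lceil\log_2\omega\rceil$. By symmetry it suffices to prove
\[
A(v)\leq 240\,\lambda^2\omega/m .
\]

Let $t=A(v)$ and $v_0=v$. We choose $v_1,\dots,v_t$ in turn. In step $i$ there
is a clique $K_i$ of $m$ sets NW of $v_{i-1}$, all with $A$-value at least
$t-i$, and we may take any member of $K_i$ as $v_i$. The sets $v_i$ pairwise
cross, so $t<\omega$. This settles the case $m<8\lambda$. From now on
$\mu=\lfloor m/(8\lambda)\rfloor$ is positive, and so $\mu\geq m/(16\lambda)$.

By Dilworth's theorem we can fix a partition of the input into at most $\omega$
chains, which we call \emph{strands}. No strand contains two crossing sets. A
strand is \emph{alive} after step $i$ if it contains a set NW of $v_i$, and
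\emph{dead} otherwise. Dead strands remain dead. The members of $K_i$ lie on
distinct strands, all alive after step $i-1$.

Some steps will \emph{open} a \emph{window}, which is a subfamily of the input,
and a later step may \emph{close} it. In step $i$ we use the first of the
following rules that applies.
\begin{enumerate}
\item[(a)] If some open window does not contain $K_i$, choose $v_i\in K_i$
outside that window. Close all open windows that do not contain $v_i$.
\item[(b)] If some member of $K_i$ has $\mu$ members of $K_i$ SE of it, choose
it as $v_i$. The strands of those $\mu$ members die in this step.
\item[(c)] Otherwise choose $v_i$ and open a window as follows.
\end{enumerate}

List $K_i$ by increasing $y$. Skip the first $(2\lambda+2)\mu$ members, and
among the next $\mu$ let $z$ be the one with smallest $x$. Since (b) does not
apply, every member $u$ listed after these $\mu$ satisfies $z\prec u$, and all
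but fewer than $\mu$ of the skipped members satisfy $u\prec z$. Thus both
$\{u\in K_i: u\prec z\}$ and $\{u\in K_i: z\prec u\}$ have at least
$(2\lambda+1)\mu$ members. If each of them had a member missing $s_z$, these
two members would be disjoint. So all members of one of the two families meet
$s_z$. We may assume it is the second one. In the other case we apply the
half-turn, and everything said about this window refers to the turned
coordinates.

From the second family take groups $G_1,\dots,G_{2\lambda+1}$ of $\mu$ sets
each, in order of increasing $y$. Let $h_j$ be the largest $y$ in $G_j$. Let
$g(j)$ count the strands that contain a set $a$ NW of $v_{i-1}$ with $x_a>x_z$
and $y_a\leq h_j$. We have $\mu\leq g(j)\leq\omega\leq2^\lambda$ for all $j$.
Hence there is a $j\in\{2,4,\dots,2\lambda\}$ with
\begin{equation}\label{eq:grow}
g(j+1)\leq 2g(j-1).
\end{equation}
Let $v_i$ be the member of $G_j$ with smallest $x$. Since (b) does not apply,
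$v_i\prec u$ for all $u\in G_{j+1}$. We open the window
\[
W=\{a : a \text{ is NW of } v_i,\ x_a>x_z,\ y_a\leq h_{j+1}\}
\]
and say that $W$ \emph{reserves} the $\mu$ strands that meet $G_{j+1}$.

Suppose that $W$ is closed in step $c$. We say that it is closed \emph{at the
side} if $x_{v_c}<x_z$. Otherwise $y_{v_c}>h_{j+1}$, and it is closed \emph{at
the top}. The steps $i,\dots,c$ form the \emph{lifetime} of $W$, and $D(W)$
denotes the set of strands that die in these steps.

\begin{claim}
No strand reserved by $W$ meets $W$. If $W$ is closed at the top, its reserved
strands are dead after step $c$. If $W$ is closed at the side, then
$|D(W)|\geq\mu$ and at most $2|D(W)|$ strands meet $W$.
\end{claim}
\begin{claimproof}
Let $u\in G_{j+1}$, and let $a$ be a set NW of $v_i$ on the strand of $u$. From
$x_a<x_{v_i}<x_u$ we get $a<u$, and so $y_a<h_{j+1}$. Also $y_a>y_{v_i}>y_z$.
If $x_a>x_z$, then $z\prec a<u$, so $u$ lies right of $s_z$. But $u$ meets
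$s_z$. Hence $x_a<x_z$ and $y_a<h_{j+1}$, which proves the first two statements.

Now let $W$ be closed at the side. A strand counted by $g(j-1)$ is alive after
step $i-1$ and contains a set $a$ with $x_a>x_z$ and $y_a<y_{v_i}$. Every set
NW of $v_c$ is NW of $a$, so the strand is dead after step $c$. Thus
$|D(W)|\geq g(j-1)\geq\mu$. At most $g(j+1)$ strands meet $W$, and
\eqref{eq:grow} completes the proof.
\end{claimproof}

Suppose that a window $W'$ is opened in step $i'$ while $W$ is open. Then
$K_{i'}\subseteq W$, because (a) did not apply. So all strands reserved by $W'$
meet $W$, and none of them is reserved by $W$. Moreover, for each $a\in W'$
there are $u,u'\in K_{i'}$ with $x_a\geq x_u$ and $y_a\leq y_{u'}$. This
property is invariant under the half-turn, and it implies $W'\subseteq W$.
Hence $W'$ is closed no later than $W$, and any two lifetimes are nested or
disjoint.

Consider the windows that are closed at the top or are never closed. By the
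claim and the previous paragraph, no strand is reserved by two of them. So
there are at most $\omega/\mu$ such windows.

The windows closed at the side form a forest under inclusion of lifetimes. The
sets $D(\cdot)$ of the children of $W$ are disjoint subsets of $D(W)$, and
those of the roots are disjoint. Decompose the forest into downward paths by
always continuing to a child with largest $|D(\cdot)|$. On a path that starts
at $W$, the windows other than $W$ reserve disjoint sets of $\mu$ strands, all
meeting $W$. By the claim, the path has at most
$1+2|D(W)|/\mu\leq3|D(W)|/\mu$ windows. If $W$ starts a path and is not a root,
then $|D(W)|$ is at most half of the value at its parent. Hence each strand
belongs to $D(W)$ for at most $1+\lambda$ starting windows $W$. It follows that
the forest has at most $3(1+\lambda)\omega/\mu$ windows.

Rule (b) is used at most $\omega/\mu$ times. Each of (a) and (c) is used at
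most once per window. Altogether
\[
t\leq\frac{\omega}{\mu}+2\,(4+3\lambda)\frac{\omega}{\mu}
\leq\frac{15\lambda\omega}{\mu}\leq\frac{240\lambda^2\omega}{m}.\qedhere
\]
\end{proof}

\section{Coloring Flat Families}\label{sec:flat}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Following Schmerl, let $\alpha(v)$ be one more than the largest value of
$\alpha$ on an earlier set NW of $v$, or $1$ if there is no such set. Define
$\beta(v)$ in the same way with SE. There is a clique of $\alpha(v)-1$ earlier
sets NW of $v$, so $\alpha(v)\leq m$. Likewise $\beta(v)\leq m$.

The sets with a given value of $\alpha$ form a \emph{row}, those with a given
value of $\beta$ form a \emph{column}, and those with a given pair of values
form a \emph{cell}. In a row, no set is NW of a later set. In a column, no set
is SE of a later set. Hence each cell is linearly ordered by $\prec$.

Call $v$ \emph{left-long} if there is a clique $K_v$ of $2m$ earlier sets
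$b\prec v$ such that $v$ meets all their bases. We fix $K_v$ when $v$ arrives.
\emph{Right-long} sets are defined in the same way with $b\succ v$. All other
sets are \emph{short}. Together with flatness, the definition gives:
\begin{equation}\label{eq:short}
\text{a short set meets fewer than $6m$ bases from any clique of earlier sets.}
\end{equation}
Long sets and short sets receive separate palettes.

\begin{claim}
The long sets can be colored on-line with $O(m^3+m\omega)$ colors.
\end{claim}
\begin{claimproof}
By the half-turn it suffices to treat left-long sets. Call such a set $v$ a
\emph{row set} if there is no earlier set $v'$ in its cell such that more than
$m$ members of $K_v$ are NW of $v'$. Otherwise call it a \emph{column set}. In
the second case there is no set $v''$ in the cell such that more than $m$
members of $K_v$ are SE of $v''$. Indeed, some member of $K_v$ would be NW of
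$v'$ and SE of $v''$, so $v'$ and $v''$ would cross. Thus column sets satisfy
the flipped definition of row sets, and it suffices to color the row sets.

Let $u$ be a row set. The earlier row sets in its row that cross $u$ are all SE
of $u$. We show that those in any one cell form a clique. Suppose instead that
$v'<v$ are two of them in the same cell. Every $b\in K_v$ has $y_b<y_v<y_u$,
and fewer than $m$ members of $K_v$ are SE of $u$. So more than $m$ members $b$
satisfy $x_b<x_u<x_{v'}$. None of them satisfies $b\prec v'$, because $v$ meets
$s_b$ and lies right of $s_{v'}$. Hence they are all NW of $v'$. They are
earlier than $v$, so flatness forces $v'$ to be earlier than $v$. This
contradicts the assumption that $v$ is a row set.

Each of these cliques has fewer than $m$ members, so $u$ crosses fewer than
$m^2$ earlier row sets of its row. By Proposition~\ref{prop:fewcross},
First-Fit colors the row sets of one row with at most $16(\omega+m^2)$ colors.
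There are at most $m$ rows.
\end{claimproof}

From now on we consider only short sets. As in~\cite{FMU15}, we run First-Fit
in each cell. Let $\gamma(v)$ be the number it assigns to $v$, and call
$(\alpha(v),\beta(v),\gamma(v))$ the \emph{label} of $v$. Intersecting sets
have different labels. We will translate labels into colors, using different
translations in different parts of the strip.

We maintain a partition of the $x$-axis into intervals called \emph{blocks},
starting with a single block. A set $v$ belongs to the block containing $x_v$.
After a set has been colored, and as long as some block contains a clique of
$24m$ sets, we cut that block so that $12m$ members of the clique fall on each
side. Thus no block contains a clique of $24m$ sets. After the first cut, every
block contains a clique of $12m$ sets.

We also mark some cut points red or blue, permanently, so that:
\begin{enumerate}
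\item[(i)] between two points with the same mark there are at least three cut
points, and a red point is never next to a blue point;
\item[(ii)] both marks occur among any ten consecutive cut points.
\end{enumerate}
New cut points do not affect (i). If ten consecutive cut points include no red
one, then by (i) one of the middle four is neither blue nor next to a blue
point, and we mark it red. Blue is handled in the same way. Repeating this
restores (ii) and preserves (i).

When a set arrives, one of the two marks is absent from both ends of its block.
We call the set \emph{red} or \emph{blue} after such a mark. Red and blue sets
receive separate palettes, and we describe only the red case.

The red points divide the axis into \emph{zones}, each consisting of at most
ten blocks. The \emph{home} of a red set $v$ is the zone containing $x_v$ when
$v$ arrives. A clique of $6m$ sets presented so far \emph{separates} a set $u$
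from a zone $Z$ if one of the following holds:
\begin{itemize}
\item its members have their $x$ left of $Z$, and $u$ lies left of all their
bases;
\item its members have their $x$ right of $Z$, and $u$ lies right of all their
bases.
\end{itemize}
A red set $u$ is \emph{relevant} to a current zone $Z$ if its home contains $Z$
and no clique separates it from $Z$.

A new red set $v$ with home $Z$ is colored as follows. If some set relevant to
$Z$ has the same label as $v$, then $v$ takes the color of that set. Otherwise
$v$ takes the least color not used on the sets relevant to $Z$.

A new set is relevant only to its home. Further cliques can only destroy
relevance, and a set relevant to a part of a newly subdivided zone was relevant
to the whole zone. Hence the following invariant is maintained: \emph{two sets
relevant to the same zone have the same color if and only if they have the same
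label}. The next claim therefore shows that the coloring is proper.

\begin{claim}
If a new red set $v$ with home $Z$ intersects an earlier red set $u$, then $u$
is relevant to $Z$.
\end{claim}
\begin{claimproof}
Suppose that the home of $u$ does not contain $Z$. Then it is disjoint from
$Z$, say to the left of $Z$. When $u$ arrived, neither end of its block was
red, so an entire block lay between $x_u$ and $Z$. That block contained a
clique of $12m$ sets. By~\eqref{eq:short}, $u$ lies left of the bases of at
least $6m$ of them, and these separate $u$ from $Z$.

So whenever $u$ is not relevant to $Z$, some clique separates it from $Z$, say
on the left. By~\eqref{eq:short}, $v$ misses the base of some member $b$ of
this clique. Since $x_b<x_v$, the set $v$ lies right of $s_b$, whereas $u$ lies
left of $s_b$. Thus $u$ and $v$ are disjoint.
\end{claimproof}

It remains to bound the number of colors.

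\begin{claim}
The sets relevant to a zone $Z$ have $O(m^3+m\omega)$ different labels.
\end{claim}
\begin{claimproof}
We divide all short sets presented so far into three families $L$, $Y$ and $R$.
If $Z$ is the last zone, let $R$ be empty. Otherwise take a clique of $12m$
sets in the block following $Z$, and divide it by $y$ into a lower half $K^-$
and an upper half $K^+$. Let $\xi\leq\infty$ be the right end of this block,
let $\eta$ be the largest $y$ in $K^-$, and put
\[
R=\{z : x_z>\xi,\ y_z>\eta\}.
\]
Define $L$ symmetrically on the left of $Z$, and let $Y$ contain the remaining
sets.

A non-minimal member of $R$ lies right of all bases of $K^-$, so it is not
relevant to $Z$. Thus $R$ contains at most $\omega$ relevant sets, and so does
$L$. It suffices to count the labels on $Y$.

The sets with $x>\xi$ and $y\leq\eta$ are SE of all members of $K^+$. They
contain no clique of size $m$, since the latest set in the union of such a
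clique with $K^+$ would violate flatness. The same holds on the left. All other
members of $Y$ lie in at most twelve blocks. Hence $Y$ has clique number $O(m)$.

Fix a cell $X$. Let $E_X$ consist of the minimal and the maximal members of
$X\cap Y$, so that $|E_X|=O(m)$. Let $I_X=(X\cap Y)\setminus E_X$. Let $L_X$
and $R_X$ consist of the members of $X\cap L$ and $X\cap R$, respectively, that
intersect some member of $I_X$. Delete from $I_X$ every set whose
$\gamma$-value occurs on $E_X\cup L_X\cup R_X$. Each remaining set has a
neighbor of every smaller remaining value, and this neighbor also remains.
After renumbering, we have a First-Fit coloring of a family without crossings
and with clique number $O(m)$. By Proposition~\ref{prop:fewcross} it has $O(m)$
colors. So $X\cap Y$ has at most $|L_X|+|R_X|+O(m)$ labels. There are at most
$m^2$ cells, so by the half-turn it is enough to prove
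\begin{equation}\label{eq:sum}
\sum_X|R_X|\leq2m(\omega+m^2).
\end{equation}

For a cell $X$ with $R_X\neq\emptyset$, let $t_X$ be the last member of
$X\cap Y$ in the order $\prec$. Since $t_X\notin R$, we have $x_{t_X}\leq\xi$
or $y_{t_X}\leq\eta$. We use the following observation:
\begin{equation}\label{eq:obs}
\text{if $z\in R_X$, then no set $z'$ satisfies $t_X\prec z'<z$.}
\end{equation}
Indeed, $z$ intersects some $v\in I_X$, and $v<v'\preceq t_X$ for some $v'$.
Such a $z'$ would give $v<z$ by~\eqref{eq:axiom}.

Fix a row, and consider its cells $X$ with $R_X\neq\emptyset$ and
$x_{t_X}\leq\xi$. Let $S$ be the union of their families $R_X$, and let $t$ be
the one among their sets $t_X$ with largest $y$. A member $z'$ of $S$ with
$y_{z'}>y_t$ satisfies $t_X\prec z'$ for all these cells $X$. By~\eqref{eq:obs}
such members form a clique, so there are at most $\omega$ of them.

The other members of $S$ are SE of $t$ and lie in the row of $t$, so they are
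earlier than $t$. Each $R_X$ is a clique by~\eqref{eq:obs}, because its members
follow $t_X$ in the linear order of $X$. By flatness, each $R_X$ contains fewer
than $m$ of these other members. Hence $|S|\leq\omega+m^2$.

The cells with $y_{t_X}\leq\eta$ are treated by the flipped argument, one
column at a time. Summing over rows and columns gives~\eqref{eq:sum}.
\end{claimproof}

By the invariant, the sets relevant to a zone use $O(m^3+m\omega)$ colors. So
the least unused color is always within this bound.
\end{proof}

\section{Trapezoids Between Two Lines}\label{sec:trapezoid}

We use the box representation of trapezoids from~\cite{FMW97}. A trapezoid $v$
with upper side $[a_v,b_v]$ and lower side $[c_v,d_v]$ corresponds to the box
$[a_v,b_v]\times[c_v,d_v]$. Its northwest corner is $v^-=(a_v,d_v)$ and its
southeast corner is $v^+=(b_v,c_v)$. For points in the plane write
$(x,y)\unlhd(x',y')$ if $x\leq x'$ and $y\geq y'$. We have $u<v$ exactly when
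$b_u<a_v$ and $d_u<c_v$. It follows that $u$ and $v$ intersect if and only if
$u^-\unlhd v^+$ or $v^-\unlhd u^+$.

\begin{proof}[Proof of Theorem~\ref{thm:trapezoid}]
For a new trapezoid $v$ we define four numbers. Each is the largest size of a
clique of earlier trapezoids $u$ that all satisfy the condition shown:
\[
\begin{array}{ll}
\alpha^-(v):\ u^-\unlhd v^-, \qquad & \alpha^+(v):\ u^-\unlhd v^+,\\[2pt]
\beta^-(v):\ v^+\unlhd u^+, \qquad & \beta^+(v):\ v^-\unlhd u^+.
\end{array}
\]
All these trapezoids intersect $v$, so $0\leq\alpha^-\leq\alpha^+<\omega$ and
$0\leq\beta^-\leq\beta^+<\omega$. The flip exchanges the roles of $\alpha^\pm$
and $\beta^\pm$. Let $p$ and $q$ be the powers of two with
\[
p\leq\alpha^+(v)-\alpha^-(v)+1<2p,\qquad
q\leq\beta^+(v)-\beta^-(v)+1<2q.
\]
We put $v$ into the \emph{class}
$\bigl(p,q,\lfloor\alpha^-(v)/p\rfloor,\lfloor\beta^-(v)/q\rfloor\bigr)$ and
run First-Fit in each class with a separate palette.

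\begin{claim}
No class contains an induced $K_{3,3}$.
\end{claim}
\begin{claimproof}
First we show that $u^+\unlhd v^-$ is impossible for distinct members of a
class. If $u$ is earlier, then $u$ and a clique attaining $\alpha^+(u)$ show
that $\alpha^-(v)\geq\alpha^+(u)+1\geq\alpha^-(u)+p$. If $v$ is earlier, then
likewise $\beta^-(u)\geq\beta^-(v)+q$. Either way the classes differ.

Now suppose that $u_1<u_2<u_3$ and $v_1<v_2<v_3$ lie in one class and that
every $u_i$ meets every $v_j$. Since $u_1$ meets $v_3$, on one of the two lines
the side of $u_2$ lies right of the side of $v_2$. Since $v_1$ meets $u_3$, the
opposite holds on the other line. Hence $u_2^+\unlhd v_2^-$ or
$v_2^+\unlhd u_2^-$, a contradiction.
\end{claimproof}

\begin{claim}
Let $K$ be a nonempty clique of trapezoids earlier than $v$ such that
$u^-\unlhd v^+$ for all $u\in K$. Then
$\alpha^+(v)\geq|K|+\min_{u\in K}\alpha^-(u)$.
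\end{claim}
\begin{claimproof}
Call $u\in K$ \emph{leading} if $u^-\unlhd w^+$ for all $w\in K$. Let $u_1$
minimize $b$ and let $u_2$ maximize $c$ over $K$. If neither were leading, we
would have $d_{u_1}<c_{u_2}$ and $b_{u_1}<a_{u_2}$, so $u_1<u_2$. Hence a
leading member exists. Choose a leading $u$ for which $u^-$ is
$\unlhd$-minimal, and among those with the same corner choose the earliest.

Let $C$ be a clique attaining $\alpha^-(u)$. A member of $C\cap K$ would be
leading and would contradict the choice of $u$, so $C\cap K=\emptyset$. For
$z\in C$ and $w\in K$ we have $z^-\unlhd u^-\unlhd w^+$, so $C\cup K$ is a
clique. Also $z^-\unlhd v^+$, so this clique is counted by $\alpha^+(v)$.
\end{claimproof}

Consider a clique in a class with parameters $p$ and $q$, and let $v$ be its
latest member. By the last claim, at most $(2p-2)+(p-1)$ of the other members
satisfy $u^-\unlhd v^+$. By symmetry, at most $3q-3$ of them satisfy
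$v^-\unlhd u^+$. So the clique has fewer than $3(p+q)$ members. By the first
claim and Theorem~\ref{thm:FF}, First-Fit uses at most $72(p+q)$ colors on the
class.

Both $p$ and $q$ are powers of two not exceeding $\omega$, and for given $p$
and $q$ there are at most $4\omega^2/(pq)$ classes. The total number of colors
is therefore at most
\[
288\,\omega^2\sum_{p,q}\Bigl(\frac1p+\frac1q\Bigr)
\leq1152\,\omega^2(1+\log_2\omega).\qedhere
\]
\end{proof}

\section{Open problems}

The best lower bound we know for convex sets is quadratic, so a gap to
Theorem~\ref{thm:convex} remains.

\begin{enumerate}
\item[(1)] Can convex sets spanned between two lines be colored on-line with
$O(\omega^2)$ colors, or at least with $\omega^{2+o(1)}$ colors?
\end{enumerate}

The exponent $5/2$ comes from balancing the two terms in
Proposition~\ref{prop:flat}. For $m$-flat families, a bound of $O(m\omega)$
colors would give nothing new unless it held for some $m$ well above
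$\sqrt\omega$. Such a bound for all $m\leq\omega$ would answer (1).

\begin{enumerate}
\item[(2)] Can the term $m^3$ in Proposition~\ref{prop:flat} be replaced by
$m^\tau$ for some $\tau<3$?
\end{enumerate}

In the proof of Theorem~\ref{thm:trapezoid}, the classes with $p=1$ are allotted
$\Theta(\omega^2)$ colors for each value of $q$. Removing the logarithm along
these lines would require classes with different values of $q$ to share colors.

\begin{enumerate}
\item[(3)] Do $O(\omega^2)$ colors suffice for trapezoids?
\end{enumerate}

\begin{thebibliography}{10}

\bibitem{BC21}
C.~Bir\'o and I.~R. Curbelo.
Improved lower bounds on the on-line chain partitioning of posets of bounded
dimension. arXiv:2111.04802, 2021.

\bibitem{survey}
B.~Bosek, S.~Felsner, K.~Kloch, T.~Krawczyk, G.~Matecki, and P.~Micek.
On-line chain partitions of orders: a survey.
\emph{Order}, 29:49--73, 2012.

\bibitem{BK21}
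B.~Bosek and T.~Krawczyk.
On-line partitioning of width $w$ posets into $w^{O(\log\log w)}$ chains.
\emph{European J. Combin.}, 91:103202, 2021.

\bibitem{DJW12}
V.~Dujmovi\'c, G.~Joret, and D.~R. Wood.
An improved bound for First-Fit on posets without two long incomparable chains.
\emph{SIAM J. Discrete Math.}, 26:1068--1075, 2012. arXiv:1111.2370.

\bibitem{FMU15}
S.~Felsner, P.~Micek, and T.~Ueckerdt.
On-line coloring between two lines.
In \emph{31st International Symposium on Computational Geometry (SoCG 2015)},
LIPIcs 34, pages 630--641, 2015. arXiv:1411.0402.

\bibitem{FMW97}
S.~Felsner, R.~M\"uller, and L.~Wernisch.
Trapezoid graphs and generalizations, geometry and algorithms.
\emph{Discrete Appl. Math.}, 74:13--32, 1997.

\bibitem{KT81}
H.~A. Kierstead and W.~T. Trotter.
An extremal problem in recursive combinatorics.
\emph{Congr. Numer.}, 33:143--153, 1981.

\bibitem{LR99}
T.~Leighton and S.~Rao.
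Multicommodity max-flow min-cut theorems and their use in designing
approximation algorithms.
\emph{J. ACM}, 46:787--832, 1999.

\bibitem{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{J. Comput. System Sci.}, 26:362--391, 1983.

\end{thebibliography}

\end{document}
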